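\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf 1}

\title{A $2.7$-approximation algorithm for Nash Social Welfare\\ with submodular valuations under matroid and capacity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $2.7$-approximation algorithm for Nash Social Welfare with monotone submodular valuations. It allows arbitrary weights, a capacity for each agent, and an arbitrary matroid constraint on the allocation as a whole. The best published factors are $3.56+\epsilon$ without constraints and $6+\epsilon$ with capacities and equal weights. The factor remains constant if each agent also has a matroid and a budget of their own.
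\end{abstract}

\section{Introduction}

We study the following form of the Nash Social Welfare problem.

\paragraph{Constrained Nash Social Welfare.}
There are $n$ agents with weights $w_i>0$, $\sum_i w_i=1$. Agent $i$ has a set of elements $E_i$, a valuation $v_i:2^{E_i}\to\mathbb R_+$ and an integer capacity $k_i\ge1$. The sets $E_i$ are disjoint, and $\cM$ is a matroid on their union $E$. We seek bundles $S_i\subseteq E_i$ with $|S_i|\le k_i$, whose union is independent in $\cM$, maximizing
\[
\NSW(S_1,\dots,S_n)=\prod_{i=1}^n v_i(S_i)^{w_i}.
\]
In the usual allocation problem, the elements are agent--item pairs, $\cM$ is the partition matroid that allows each item to be used once, and there are no capacities. Other matroids express quotas on categories of items, or the requirement that the allocated items form a forest or be linearly independent. For the \emph{sum} of submodular valuations, a matroid constraint does not affect the optimal factor $e/(e-1)$ \cite{CCPV}. It is natural to ask what it does to the product.

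We first recall the unconstrained case. For additive valuations, Cole and Gkatzelis \cite{CG} obtained the first constant factor. It was improved to $e^{1/e}+\epsilon$ \cite{BKV}, also with weights \cite{FL}, and recently slightly further for equal weights \cite{Vis}. For submodular valuations and equal weights, the first constant was the factor $380$ of Li and Vondr\'ak \cite{LV}, who left arbitrary weights as an open problem. Local search gives $4+\epsilon$ for equal weights \cite{GHLVV}. For arbitrary weights, Feng, Hu, Li and Zhang \cite{FHLZ} obtained $233+\epsilon$. Bei, Feng, Hu, Li and Zhang \cite{BFHLZ} reduced this to $3.56+\epsilon$ by a computer-assisted analysis, and theirs is the best published factor even for equal weights. A factor below $e/(e-1)$ is NP-hard to achieve \cite{GKK}.

Less is known under constraints. Gokhale et al.\ \cite{Gok} gave a $(6+\epsilon)$-approximation for submodular valuations with capacities and equal weights. Rado valuations \cite{GHV} include additive valuations with a matroid for each agent. The fairness of optimal solutions under matroid constraints is studied in \cite{CES}. One can absorb an agent's own constraint into the valuation, but the result is in general only an XOS function, and weighted Nash Social Welfare with XOS valuations admits no constant factor with polynomially many queries \cite{CFHLZ}. We know of no earlier constant factor for submodular valuations and a general matroid $\cM$.

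\paragraph{Our results and techniques.}

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized polynomial-time algorithm for Constrained Nash Social Welfare with monotone submodular valuations which, using value and independence queries, finds a feasible solution of value at least $\OPT/2.7$ with high probability.
\end{theorem}

The proof also bounds the integrality gap of the configuration LP by $2.695$, where the previous bound was $3.45$ \cite{BFHLZ}. Capacities can be replaced by more general constraints at the price of a larger constant.

\begin{theorem}\label{thm:private}
If in addition each $S_i$ must be independent in a matroid $\cN_i$ on $E_i$, there is a randomized polynomial-time $28$-approximation. If each agent also has a budget (knapsack) constraint, this theorem and Theorem~\ref{thm:main} hold with their factors multiplied by $3$.
\end{theorem}

The constraints cannot be generalized to two arbitrary matroids on $E$. Given an instance of 3-dimensional matching, let the elements be the triples and the agents their first coordinates, and use one partition matroid for each remaining coordinate. With $v_i(S)=|S|$, deciding whether $\OPT>0$ is then NP-hard. We do not reach the factor $e/(e-1)$, and we do not claim that our constants are optimal.

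Several ingredients come from earlier work. The objective of our relaxation is the water-filling function of Feng, Hu and Li \cite{FHL} for additive valuations. We cap marginal values as in the proxy function of \cite{BFHLZ}, and we treat at most one fractional unit of elements per agent as large, following \cite{FHLZ,BFHLZ}. Submodularity enters through Wolsey's inequalities \cite{Wol}. We separate these only as far as the rounding needs, in the round-or-cut style of \cite{CFLP}; see \cite{GL,BNW} for related treatments of the same inequalities. The Poisson process is from \cite{CCPV07}, and the rounding is a form of pipage rounding \cite{AS,GKPS,CCPV}.

The new components are: (i) a comparison of the whole distribution of a submodular function with that of a discounted additive one, (ii) a rule for discarding elements after which a single counting constraint protects an agent from very low values, and (iii) a potential that handles large and small elements in the same rounding process. Since the rounding maintains only one counting constraint per agent, it is compatible with both the matroid and the capacities.

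\section{Preliminaries}

Let $m=|E|$. Logarithms are natural, and $\Poi(\mu)$ is a Poisson variable with mean $\mu$. Valuations are monotone and submodular with $v_i(\emptyset)=0$. All input numbers are rational, and running times are polynomial in $m$ and their bit length. We assume $\OPT>0$ and delete all elements that are worthless or infeasible as singletons. We write $f(t\mid S)=f(S+t)-f(S)$.

\paragraph{Submodular functions.}
Let $R(y)$ be a random set containing each $t$ independently with probability $y_t$. The multilinear extension of $g$ is $G(y)=\E[g(R(y))]$. It is linear in each coordinate, non-decreasing if $g$ is monotone, and convex in each direction $\one_t-\one_{t'}$ if $g$ is submodular \cite{CCPV}. A concave non-decreasing function of a monotone submodular function is monotone submodular.

\paragraph{Matroids.}
We use the following standard facts \cite{Sch}. A matroid with rank function $r$ has the polytope $P=\{x\ge0: x(U)\le r(U)\ \forall U\}$. The sets that are tight at a point $x\in P$ are closed under union and intersection. In polynomial time one can separate over $P$, find a maximal chain of tight sets, and find the longest feasible step in a given direction. The unions of $k$ independent sets form a matroid with rank function
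\begin{equation}\label{eq:union}
r_k(S)=\min_U\big(|S\setminus U|+k\,r(U)\big),
\end{equation}
and the minimizers are closed under union. A maximum-weight union of $k$ independent subsets of $S$, together with these subsets, can be found in polynomial time.

\paragraph{Poisson sums.}
A \emph{profile} is a non-increasing function $b:(0,\infty)\to[0,1]$ with bounded support. Let $Y(b)=\sum_u b(u)\xi_u$, where $u$ ranges over a Poisson process of rate $1$ and the $\xi_u$ are independent copies of a random variable $\xi\in[0,1]$.

\begin{lemma}\label{lem:compare}
If $\int_u^\infty b\ge\int_u^\infty b'$ for all $u\ge0$, then $\E\phi(Y(b))\ge\E\phi(Y(b'))$ for every concave, non-decreasing, Lipschitz function $\phi$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $Y_\theta$ add up independent sums for $b$ at rate $\theta$ and for $b'$ at rate $1-\theta$. Then
\[
\frac{d}{d\theta}\E\phi(Y_\theta)=\int\gamma(b(u))\,du-\int\gamma(b'(u))\,du,
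\qquad \gamma(c)=\E[\phi(Y_\theta+c\xi)-\phi(Y_\theta)].
\]
The function $\gamma$ is concave and non-decreasing with $\gamma(0)=0$. On $[0,1]$ it is therefore a nonnegative mixture of the functions $\min\{c,\sigma\}$. Since $\int\min\{b,\sigma\}=\min_{u\ge0}(\sigma u+\int_u^\infty b)$, the derivative is nonnegative.
\end{proof}

In particular, take $\xi=1$. If a Poisson sum $Y$ has mean $\mu$ and terms at most $c$, then
\begin{equation}\label{eq:coarse}
\E\log(p+Y)\ge\E\log\big(p+c\cdot\Poi(\mu/c)\big)\qquad\text{for all }p>0.
\end{equation}

\section{Our algorithm and analysis}

\begin{algorithm}[htbp]
\caption{\bf Constrained Nash Social Welfare}
\begin{algorithmic}[1]
\State Replace each element by copies of different sizes, and form the relaxation (LP)
\State Run the ellipsoid method on (LP); at each candidate point $x$, for each agent:
\State \quad choose the large copies, of total mass $z\le1$, and a target value $\tau$
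\State \quad choose the small copies, and discard the rest
\State \quad test constraint \eqref{eq:cut} on random sets of small copies, and return any violated cut
\State Apply pipage rounding to the best point that passed all tests
\end{algorithmic}
\end{algorithm}

The analysis has five phases.

\paragraph{Phase I: The Relaxation.}
The relaxation assigns a \emph{size} to each element that it uses. Its objective sees only the sizes. Its constraints express that the sizes are consistent with the valuation.

\paragraph{Phase II: Large Copies.}
With probability $z$ an agent will receive a single large copy. We choose $z$ and $\tau$ so that the remaining sizes, capped at $\tau$, add up to at least $2.445\tau$. The whole loss of the algorithm is incurred here.

\paragraph{Phase III: Small Copies.}
We show that this amount suffices for an expected logarithmic value of $\log\tau$, once a suitable tail of tiny copies has been discarded.

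\paragraph{Phase IV: Pipage Rounding.}
We round inside the matroid polytope, so that every agent receives either one large copy or a nonempty set of small ones. Nothing is lost in expectation.

\paragraph{Phase V: Finding the Fractional Solution.}
Phase III uses the constraints of the relaxation only on random sets that we can sample. This replaces a separation oracle.

\subsection{Phase I: The Relaxation}

Fix $\epsilon=10^{-4}$. Let $v_i^{\min}$ and $v_i^{\max}$ be the smallest and largest singleton values of agent $i$. Let $\Gamma_i$ be the set of integer powers of $1+\epsilon$ in $[\epsilon v_i^{\min}/(2m),\,2mv_i^{\max}]$. For each $j\in E_i$ and each $a\in\Gamma_i$ with $a\le v_i(j)$, create a \emph{copy} $t$ of $j$ with size $a_t=a$. Let $T_i$ be the set of copies of agent $i$. We extend $\cM$ to the copies by making copies of the same element parallel, and we let $v_i$ evaluate a set of copies through its underlying elements. For $S\subseteq T_i$ define
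\[
f_i(S)=\min_{U\subseteq S}\big(v_i(U)+a(S\setminus U)\big).
\]
This is the rank function of the polymatroid of $v_i$ intersected with the box $[0,a]$. It is monotone and submodular, and it can be evaluated by submodular function minimization \cite{Sch}. We have $f_i\le v_i$, $f_i(\{t\})=a_t$, and $f_i(t\mid S)\le a_t$.

Let $\chi(s)=s$ for $s\le1$ and $\chi(s)=1+\log s$ for $s\ge1$. The relaxation (LP) is to maximize $\sum_i w_i\ell_i$ over $x\in P(\cM)$ and $\ell\in\mathbb R^n$ subject to the following constraints for each $i$:
\begin{align}
&1\le x(T_i)\le k_i,\label{eq:count}\\
&\ell_i\le\log H-1+\sum_{t\in T_i}x_t\,\chi(a_t/H)&&\forall H\in\Gamma_i,\label{eq:water}\\
&\sum_{t\in T_i}x_t\big(a_t-f_i(t\mid S)\big)\le f_i(S)&&\forall S\subseteq T_i.\label{eq:cut}
\end{align}
Note that $x(T_i)\le m$, and that every term on the left of \eqref{eq:cut} is nonnegative.

\begin{lemma}\label{lem:relax}
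The optimum of (LP) is at least $\log\OPT-3\epsilon$.
\end{lemma}

\begin{proof}
Order the optimal bundle $O_i$ arbitrarily, and consider the marginal value of each element with respect to its predecessors. Drop the elements whose marginal value is below $\epsilon v_i^{\min}/m$. For each other element, take the copy whose size is its marginal value rounded down to $\Gamma_i$. The resulting nonempty set $O_i'$ satisfies
\[
a(O_i')\ge\frac{1-\epsilon}{1+\epsilon}\,v_i(O_i)\ge e^{-3\epsilon}v_i(O_i).
\]
Let $x$ be the indicator vector of $\bigcup_iO_i'$, and let $\ell_i=\log a(O_i')$. Then \eqref{eq:water} holds because $\chi$ is subadditive and $\chi(s)\ge1+\log s$. By submodularity, $v_i(U)\ge a(U)$ for all $U\subseteq O_i'$. Hence $a(O_i')=f_i(O_i')\le f_i(S)+\sum_{t\in O_i'}f_i(t\mid S)$, which is \eqref{eq:cut}.
\end{proof}

In Phases II and III we fix an agent and drop the index $i$. The point $(x,\ell)$ is assumed to lie in $P(\cM)\times\mathbb R^n$ and to satisfy \eqref{eq:count} and \eqref{eq:water}.

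\subsection{Phase II: Large Copies}

Lay out the copies along $(0,\infty)$ in order of non-increasing size, giving copy $t$ a left-open interval of length $x_t$. Let $a(u)$ be the size at position $u$, with $a(u)=0$ after the last copy. The endpoints of the intervals, including $0$, are the \emph{breakpoints}. For $z\in[0,1)$ and $q\in[0,1]$ put
\[
J(z)=\int_z^\infty a,\qquad \kappa(q)=2.445+\frac q4,\qquad \tau(z)=\frac{J(z)}{\kappa(1-z)},
\]
\[
W(z)=\int_0^z\log a+(1-z)\log\tau(z),\qquad W(1)=\int_0^1\log a.
\]
We call $z=1$ \emph{admissible}. We call a breakpoint $z<1$ admissible if
\begin{equation}\label{eq:adm}
\int_z^\infty\min\{a(u),\tau(z)\}\,du\ge2.445\,\tau(z).
\end{equation}
The algorithm picks an admissible $z$ with the largest $W(z)$ and declares the copies in $(0,z]$ \emph{large}. If $z=1$, it discards all mass beyond position $1$.

\begin{lemma}\label{lem:large}
Some admissible $z$ satisfies $W(z)\ge\ell-\epsilon-\log2.695$.
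\end{lemma}

\begin{proof}
Write $A(q)=\kappa(q)/q$ for $q\in(0,1]$. We have $A(q)\ge2.695$, $\log 2.695>0.991$, and $\frac{d}{dq}\log A(q)<-0.89$. Therefore
\begin{equation}\label{eq:A}
\log A(q)+\frac1{4A(q)}>1,\qquad
\log A(q)\ge0.991+0.89(1-q)\ge0.584\,(\kappa(q)-q).
\end{equation}

\emph{A starting point.}
Since $x(T_i)\ge1$, some $H$ between the smallest size and $mv^{\max}$ satisfies $\int\min\{a,H\}=H$. The sizes above $H$ occupy an interval $(0,z_0]$ with $z_0\le1$, and $J(z_0)=(1-z_0)H$. Applying \eqref{eq:water} at a point of $\Gamma_i\cap[H,(1+\epsilon)H]$ gives
\[
\ell-\epsilon\le\log H-1+\int\chi(a/H)=\int_0^{z_0}\log a+(1-z_0)\log H.
\]
With $q_0=1-z_0$, this says $W(z_0)\ge\ell-\epsilon-q_0\log A(q_0)$, where the last term is read as $0$ if $q_0=0$. The derivative of $q\log A(q)$ is $\log A-1+1/(4A)$, which is positive by \eqref{eq:A}. Hence $W(z_0)\ge\ell-\epsilon-\log2.695$.

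\emph{The maximizer is admissible.}
Let $z$ maximize $W$ among the point $1$ and the breakpoints in $[z_0,1)$. Suppose that $z$ is not admissible, so that $z<1$. Put $q=1-z$, $\kappa=\kappa(q)$ and $A=A(q)$. Scale the sizes so that $\tau(z)=1$, that is, $J(z)=\kappa$. Since $J(z)\ge J(z_0)-(z-z_0)H=qH$, all sizes after position $z$ are at most $H\le A$.

Let $(z,z+sq]$ be the interval after $z$ on which $a>1$, and let $X$ be the integral of $a-1$ over it. The left side of \eqref{eq:adm} equals $\kappa-X$, so $X>q/4$ and $s>0$. Also $s<1$, since otherwise $W(1)>W(z)$. Finally $X\le sq(A-1)=s(\kappa-q)$.

On $[1,A]$ we have $\log a\ge(a-1)\frac{\log A}{A-1}$. Thus the inequality $W(z+sq)\le W(z)$, divided by $q$, implies
\[
D(X):=(1-s)\log\frac{\kappa-sq/4}{\kappa-sq-X}-\frac{\log A}{\kappa-q}\,X\ \ge\ 0.
\]
The function $D$ is convex. We obtain a contradiction by showing that it is negative at both ends of $[q/4,\,s(\kappa-q)]$.

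At the right end, we use $-(1-s)\log(1-s)\le s-s^2/2$ and \eqref{eq:A}:
\[
D(s(\kappa-q))=(1-s)\log\frac{1-s/(4A)}{1-s}-s\log A
\le s\Big(1-\frac s2-\frac{1-s}{4A}-\log A\Big)
\le s\Big(1-\frac1{4A}-\log A\Big)<0.
\]
At the left end, we use \eqref{eq:A}, $\log(1+y)\le y$, and the convexity of $-\log(1-y)$:
\[
D(q/4)\le(1-s)\log\frac{2.445+q(1-s)/4}{2.445-sq}-0.146\,q\le q\,\big(\varphi(s)-0.146\big),
\]
where
\[
\varphi(s)=\frac{(1-s)^2}{9.76}+(1-s)\log\frac{2.44}{2.44-s}.
\]
On $[0,1]$ we have $\varphi''\le\frac{2}{9.76}-\frac{2-1/2.44}{2.44}<-0.44$. Moreover $\varphi(0.44)<0.1435$ and $|\varphi'(0.44)|<0.034$. Hence $\varphi<0.1435+0.034^2/0.88<0.145$ on $[0,1]$, and $D(q/4)<0$.
\end{proof}

\subsection{Phase III: Small Copies}

Suppose that the chosen $z$ is below $1$, and let $\tau=\tau(z)$. In this phase we divide $f$ and all sizes by $\tau$, so that $\tau=1$.

\paragraph{ChooseSmallCopies}
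\begin{enumerate}
\item Give each copy after position $z$ the capped size $b_t=\min\{a_t,1\}$. Discard the copies with $b_t<1/(200m)$.
\item Lay out the remaining copies from position $0$ in the same order. Let $b(u)$ be the capped size at position $u$, and let $K(u)=\int_u^\infty b$.
\item Let $N$ be the first position with $K(N)\le b(N)/2$, and let $h=b(N)$.
\item Keep the mass in $(0,N]$ and discard the rest. Call the kept copies \emph{small}, and let $y\le x$ be the vector of their masses.
\end{enumerate}

Step 1 removes total size at most $0.005$, so $K(0)\ge2.44$ by \eqref{eq:adm}. The function $K-b/2$ is positive near $0$, has only upward jumps, and is negative at the end of the last copy. So $N$ exists, and
\begin{equation}\label{eq:stop}
K(N)=h/2,\qquad N\ge1.94,\qquad \frac1{200m}\le h\le1,\qquad \sum_ty_ta_t\le J(z)\le2.695.
\end{equation}
Every nonempty set of small copies has value at least $h$. We may therefore replace the logarithm by
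\[
\psi(v)=\begin{cases}\log v&v\ge h,\\ \log h-1+v/h&0\le v\le h.\end{cases}
\]
This function is concave and continuously differentiable, with $\psi\ge\log$ and $0<\psi'\le1/h$.

Let each small copy $t$ have an independent Poisson clock of rate $y_t$, and let $R_s$ be the set of copies whose clock has rung by time $s$. We call the agent \emph{good} if, for $s$ uniform in $[0,1]$, the set $S=R_s$ violates \eqref{eq:cut} with probability at most $10^{-6}/m$. Agents with $z=1$ are also called good.

From now on $b$ denotes the profile cut off at $N$. We take $\xi=e^{-U}$ in the definition of $Y(b)$, with $U$ uniform in $[0,1]$.

\begin{lemma}\label{lem:discount}
For a good agent, $\E\psi(f(R(y)))\ge\E\psi(Y(b))-0.001$.
\end{lemma}

\begin{proof}
Let $Y_s$ be the sum of $b_te^{-(1-\sigma)}$ over all rings of all clocks $t$ at times $\sigma\in(s,1]$. Then $Y_0$ is distributed as $Y(b)$. Define
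\[
\Phi(s,v)=\E\,\psi\big(e^{-(1-s)}v+Y_s\big).
\]
This function is concave in $v$, with $0\le\partial_v\Phi\le1/h$, and
\[
\partial_s\Phi(s,v)=v\,\partial_v\Phi(s,v)-\sum_ty_t\big(\Phi(s,v+b_t)-\Phi(s,v)\big).
\]
Put $V=f(R_s)$ and $d_t=f(t\mid R_s)$. The value $V$ jumps by $d_t$ at rate $y_t$, so
\begin{align*}
\frac{d}{ds}\E\,\Phi(s,V)
&=\E\Big[V\partial_v\Phi(s,V)-\sum_ty_t\big(\Phi(s,V+b_t)-\Phi(s,V+d_t)\big)\Big]\\
&\ge\E\Big[\partial_v\Phi(s,V)\Big(V-\sum_ty_t\max\{b_t-d_t,0\}\Big)\Big].
\end{align*}
If $R_s$ satisfies \eqref{eq:cut}, the last expression in parentheses is nonnegative, because $y\le x$ and $b_t\le a_t$. In any case it is at least $-2.695$, by \eqref{eq:stop}. Integrating over $s\in[0,1]$ gives
\[
\E\psi(f(R_1))\ge\Phi(0,0)-2.695\cdot200m\cdot10^{-6}/m\ge\E\psi(Y(b))-0.001.
\]
Finally, $R_1$ contains each $t$ independently with probability $1-e^{-y_t}\le y_t$, and $\psi\circ f$ is monotone.
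\end{proof}

The valuation has now disappeared, and only the profile is left.

\begin{lemma}\label{lem:profile}
$\E\psi(Y(b))\ge0.004$.
\end{lemma}

\begin{proof}
\emph{Reduction to one family of profiles.}
Let $\nu=1.94$ and $r=\frac12\log(1/h)$. Let $b^\circ(u)$ equal $1$ on $(0,\nu]$, equal $e^{-2(u-\nu)}$ on $(\nu,\nu+r]$, and vanish afterwards.

Since sizes are at most $1$, we have $K(u)\ge2.44-u$. Before position $N$ we have $K'\ge-2K$, so $K(u)\ge\frac12e^{-2(u-\nu)}$ on $[\nu,N]$. At $u=N$ this gives $N\ge\nu+r$. Hence, for $u\le\nu+r$,
\[
\int_u^\infty b=K(u)-\frac h2\ge\int_u^\infty b^\circ.
\]
By Lemma~\ref{lem:compare}, it suffices to prove the bound for $b^\circ$.

\emph{Removing the discounts.}
Let $Z=\sum_ub^\circ(u)$ be the Poisson sum without the factors $\xi_u$. Put $\Lambda=\log Z$ if $Z>0$, and $\Lambda=\log h-\frac12$ otherwise. If $Z>0$, concavity gives
\[
\psi(Y(b^\circ))\ge\log Y(b^\circ)\ge\log Z+\sum_u\frac{b^\circ(u)}Z\log\xi_u.
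\]
Since $\E\log\xi=-\frac12$ and $\psi(0)=\log h-1$, we get $\E\psi(Y(b^\circ))\ge\E\Lambda-\frac12$.

\emph{Estimating $\E\Lambda$.}
Write $Z=P+Z'$, where $P\sim\Poi(\nu)$ counts the points in $(0,\nu]$. Let $\rho=\sqrt h=e^{-r}$, so that $\E Z'=(1-\rho^2)/2$. With $\Poi(\mu)$ independent of $P$, define
\[
F(\mu)=\E[\log(P+\Poi(\mu));\,P\ge1],\qquad F_1(\mu)=\E\log(1+\Poi(\mu)).
\]
Both functions are concave, as their second derivatives are expected second differences of the logarithm. By \eqref{eq:coarse},
\[
\E[\Lambda;\,P\ge1]\ge F\big(\tfrac{1-\rho^2}2\big)\ge\rho^2F(0)+(1-\rho^2)F(\tfrac12).
\]
Now condition on $P=0$. The first point is at $\nu+\sigma$ with density $e^{-\sigma}$ for $\sigma\in(0,r)$, and there is no point with probability $\rho$. The first point has size $c=e^{-2\sigma}$. The later points have sizes at most $c$ and expected total $(c-h)/2$. By \eqref{eq:coarse}, the conditional expectation of $\Lambda$ given $\sigma$ is at least $-2\sigma+F_1(\frac{1-h/c}2)\ge-2\sigma+(1-he^{2\sigma})F_1(\frac12)$. Therefore
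\begin{align*}
\E[\Lambda\mid P=0]&\ge\int_0^re^{-\sigma}\big(-2\sigma+(1-he^{2\sigma})F_1(\tfrac12)\big)\,d\sigma+\rho\,(-2r-\tfrac12)\\
&=-2(1-\rho)-\tfrac\rho2+(1-\rho)^2F_1(\tfrac12).
\end{align*}

It remains to insert numbers. Let $L(\mu)=e^{-\mu}\sum_{j\ge2}\mu^j\log j/j!$. Summing the series up to $j=10$ gives $L(1.94)>0.576$, $L(2.44)>0.762$ and $F_1(\frac12)>0.313$. Also $L(\frac12)<0.069$ and $e^{-\nu}<0.144$. Hence $F(0)=L(1.94)>0.576$ and $F(\frac12)=L(2.44)-e^{-\nu}L(\frac12)>0.752$. We conclude that
\[
\E\Lambda\ge0.576\rho^2+0.752(1-\rho^2)+0.144\Big(-2(1-\rho)-\frac\rho2+0.313(1-\rho)^2\Big),
\]
where we used that the last bracket is negative. The right side is concave in $\rho$. It exceeds $0.509$ at $\rho=0$ and equals $0.504$ at $\rho=1$. So $\E\Lambda\ge0.504$.
\end{proof}

Returning to the original scale, define $g_i(S)=\log\tau_i+\psi_i(f_i(S)/\tau_i)$ on sets of small copies of agent $i$. This function is monotone and submodular, and it equals $\log f_i(S)$ for $S\ne\emptyset$. By Lemmas~\ref{lem:discount} and~\ref{lem:profile}, a good agent with $z_i<1$ satisfies
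\begin{equation}\label{eq:small}
\E\,g_i(R(y_i))\ge\log\tau_i.
\end{equation}

\subsection{Phase IV: Pipage Rounding}

Let $x$ now denote the vector that remains after all discarding, and let $L_i$ be the set of large copies of agent $i$. Then
\begin{equation}\label{eq:inv}
x\in P(\cM),\qquad x(L_i)\le1\le x(T_i)\le k_i\quad\text{for all }i.
\end{equation}
Indeed, $x(T_i)$ equals $1$ or $z_i+N_i$, and discarding preserves all upper bounds.

\begin{lemma}\label{lem:round}
In randomized polynomial time we can find sets $S_i\subseteq T_i$ with $|S_i|\le k_i$ and with union independent in $\cM$, such that each $S_i$ is a single large copy or a nonempty set of small copies. For every agent $i$ they satisfy:
\begin{enumerate}
\item[(a)] Let $g$ be any monotone submodular function on the small copies. Put $\hat g(S_i)=\log a_t$ if $S_i$ is the large copy $t$, and $\hat g(S_i)=g(S_i)$ otherwise. Then
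\[
\E\,\hat g(S_i)\ge\int_0^{z_i}\log a+(1-z_i)\,\E\,g(R(y_i)).
\]
\item[(b)] For any monotone supermodular function $\Pi$ on $T_i$, we have $\E\,\Pi(S_i)\le\E\,\Pi(R(x)\cap T_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify $x$ while maintaining \eqref{eq:inv}. Whenever $x(L_i)=1$, we set all small coordinates of agent $i$ to zero. This \emph{deletion} happens at most once per agent.

\emph{Finding a direction.}
Suppose that $x$ is fractional. Take a maximal chain $\emptyset=B_0\subset\dots\subset B_p$ of tight sets of $P(\cM)$, and call the differences $B_j\setminus B_{j-1}$ \emph{blocks}. Each block has integer mass. Every tight set $B$ is a union of blocks, because $B\cup B_p$ and the sets $B_{j-1}\cup(B\cap B_j)$ are tight and the chain is maximal.

Form a bipartite multigraph with one edge for each fractional copy, joining its agent to its block. A copy outside $B_p$ is joined to a new vertex of its own. A vertex of degree $1$ is either such a new vertex or an agent with $x(T_i)\notin\mathbb Z$. Take a simple cycle, or a simple path between two vertices of degree $1$. Let $d$ be alternately $+1$ and $-1$ along it, and $0$ elsewhere.

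The vector $d$ sums to zero on every tight set, and on every $T_i$ of integer mass. If $x(L_i)=1$, then agent $i$ has no small copies left, so $d(L_i)=d(T_i)=0$. Moreover, the restriction of $d$ to any one agent is $0$, $\pm\one_t$ or $\one_t-\one_{t'}$.

\emph{The step.}
Move along $d$ or $-d$ as far as possible while maintaining \eqref{eq:inv} and keeping each $x(T_i)$ between its current floor and ceiling. Both steps have positive length. Choose between them at random so that the expected change is zero. Tight constraints stay tight, and a constraint linearly independent of them becomes tight. So the number of steps between two deletions is at most the number of copies. Each step multiplies the common denominator of $x$ by at most that number. Thus we reach an integral point in polynomial time, and it has the stated form by \eqref{eq:inv}.

\emph{The potential.}
Let $G$ be the multilinear extension of $g$, as a function of the small coordinates, and consider
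\[
\Psi(x)=\sum_{t\in L_i}x_t\log a_t+\big(1-x(L_i)\big)\,G(x).
\]
Initially $\Psi$ is the right side of (a), and at the end it equals $\hat g(S_i)$. A deletion does not change it. It is linear along $\one_t$, and along $\one_t-\one_{t'}$ if both copies are large. If both are small, it is convex along this direction, since $x(L_i)\le1$. If one is large and the other, $t'$, is small, its second derivative along this direction is $2\,\partial G/\partial x_{t'}\ge0$. So $\E\Psi$ never decreases, which proves (a).

For (b), the multilinear extension of $\Pi$ is concave along each step, and deletions do not increase it.
\end{proof}

\subsection{Phase V: Finding the Fractional Solution}

\begin{lemma}\label{lem:solve}
In randomized polynomial time we can find a point $(x,\ell)$ with $x\in P(\cM)$ that satisfies \eqref{eq:count}, and a choice of admissible $z_i$, such that with high probability all agents are good and
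\[
\sum_iw_iW_i(z_i)\ge\log\OPT-\log2.695-7\epsilon.
\]
\end{lemma}

\begin{proof}
To make (LP) rational, round the coefficients and the constant term in \eqref{eq:water} up to multiples of $\epsilon/(2m)$. This weakens \eqref{eq:water} by at most $\epsilon$. In Phase II, compare the values $W(z)$ to within $\epsilon$. Admissibility itself is a rational condition and is checked exactly.

For a target $\lambda$, let $Q_\lambda$ be the feasible region of (LP) intersected with $\sum_iw_i\ell_i\ge\lambda$. Its inequalities have polynomial bit length. Given a separation oracle, the ellipsoid method finds a point of such a polyhedron or proves it empty in polynomial time \cite[Theorem 6.4.1]{GLS}. We run it with the following oracle.

First check all constraints except \eqref{eq:cut}, and return one if it is violated. Then run Phases II and III. For each agent with $z_i<1$, sample polynomially many sets $R_s$, with $s$ uniform in $[0,1]$, and return \eqref{eq:cut} if one of them violates it. Otherwise \emph{accept} the point and stop.

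An agent who is not good passes $10^6mk$ samples with probability at most $e^{-k}$. Sampling to polynomially many bits of precision changes this negligibly. So with high probability, all agents are good at every accepted point. Every returned inequality is valid for $Q_\lambda$. A run that never accepts is therefore a run with a correct separation oracle, and it proves that $Q_\lambda=\emptyset$.

We try all multiples $\lambda$ of $\epsilon$ between $\sum_iw_i\log v_i^{\min}-1$ and $\sum_iw_i\log(mv_i^{\max})$, and we keep the largest one for which a point is accepted. By Lemma~\ref{lem:relax}, it satisfies $\lambda\ge\log\OPT-4\epsilon$. Lemma~\ref{lem:large} and the two approximations above lose $\log 2.695+3\epsilon$ more.
\end{proof}

\subsection{Conclusion of the analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Round the point from Lemma~\ref{lem:solve} using Lemma~\ref{lem:round}, and replace the copies by their elements. The solution is feasible, and $\log v_i(S_i)\ge\hat g_i(S_i)$. By Lemma~\ref{lem:round}(a) and \eqref{eq:small}, we have $\E\log v_i(S_i)\ge W_i(z_i)$. Hence
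\[
\E\log\frac{\OPT}{\NSW(S_1,\dots,S_n)}\le\log2.695+7\epsilon<0.9922.
\]
This random variable is nonnegative, and $\log2.7>0.9932$. By Markov's inequality, the solution has value at least $\OPT/2.7$ with probability at least $0.001$. We repeat the rounding and return the best solution.
\end{proof}

The configuration LP gives each agent a distribution over bundles, with feasible marginals, and maximizes $\sum_iw_i\E\log v_i(O_i)$. The construction in Lemma~\ref{lem:relax} can be applied to each bundle and averaged. The resulting point satisfies all of \eqref{eq:cut}, so all agents are good. Letting $\epsilon\to0$ shows that the integrality gap is at most $2.695$.

For Theorem~\ref{thm:private}, we need to know that a random set can almost be covered by a few independent sets. Given a matroid $\cN$ and nonnegative weights $a$, let $D_k(S)$ be the least weight that must be removed from $S$ so that the rest is a union of $k$ independent sets.

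\begin{lemma}\label{lem:cover}
The function $D_k$ is monotone and supermodular. For $y\in P(\cN)$, we have $\E D_k(R(y))\le\sum_ty_ta_t/(k+1)!$.
\end{lemma}

\begin{proof}
Let $\delta_k(S)=|S|-r_k(S)$, which is monotone and supermodular, and let $\delta_0(S)=|S|$. By the greedy algorithm, $D_k(S)=\int_0^\infty\delta_k(\{t\in S:a_t>\theta\})\,d\theta$. So it suffices to treat $\delta_k$.

Fix a set $R$, and let $U^*$ be the largest minimizer in \eqref{eq:union} for $R$. Suppose that $r_k(R+t)=r_k(R-t)$. Then any minimizer for $R+t$ contains $t$ and is also a minimizer for $R$, so $t\in U^*$. Using $U^*$ in \eqref{eq:union} for $k-1$ as well, we get
\[
\sum_ty_t\big(\delta_k(R+t)-\delta_k(R-t)\big)\le y(U^*)\le r(U^*)\le r_k(R)-r_{k-1}(R)\le\delta_{k-1}(R).
\]
Thus $\frac d{ds}\E\delta_k(R(sy))\le\E\delta_{k-1}(R(sy))$. By induction, $\E\delta_k(R(sy))\le s^{k+1}\sum_ty_t/(k+1)!$.
\end{proof}

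\begin{proof}[Proof of Theorem~\ref{thm:private}]
Extend $\cN_i$ to the copies, add the constraints $x|_{T_i}\in P(\cN_i)$ to (LP), and run the same algorithm. If $S_i$ is a large copy, keep it. Otherwise, scale so that $\tau_i=1$, put $V=f_i(S_i)$, and let $k\ge1$ be least with $D_k(S_i)\le V/2$, where the weights are the sizes. Removing a copy $t$ lowers $f_i$ by at most $a_t$. So the best of the $k$ independent sets has value at least $V/(2k)$, and agent $i$ keeps this set.

To bound $k$, define
\[
\Pi(S)=\sum_{j\ge1}\frac{(j+1)^4}{2e^5}\,D_j(S\setminus L_i).
\]
If $k\ge2$, then $D_{k-1}(S_i)>V/2$. Using $p\ge1+\log p$, we get
\[
\Pi(S_i)\ge\frac14\cdot\frac{k^4V}{e^5}\ge\log k-1+\frac14\log V.
\]
So for every $k\ge1$ we have $\log k\le1+\Pi(S_i)-\frac14\min\{\log V,0\}$. In both cases, then, the logarithm of the agent's final value is at least $\hat g(S_i)-\Pi(S_i)$, where
\[
g=g_i+\tfrac14\min\{g_i,0\}-1-\log2
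\]
is monotone and submodular.

We have $\min\{g_i,0\}\ge g_i-f_i/e$, and $\E f_i(R(y_i))\le2.695<e$ by \eqref{eq:stop}. Together with \eqref{eq:small}, this gives $\E\,g(R(y_i))\ge-\frac54-\log2>-1.944$. By Lemma~\ref{lem:round}(b), Lemma~\ref{lem:cover} and the identity $\sum_{j\ge2}j^4/j!=15e-1$,
\[
\E\,\Pi(S_i)\le\frac{2.695\,(15e-1)}{2e^5}<0.362.
\]
Lemma~\ref{lem:round}(a) now shows that the agent's expected logarithmic value is at least $W_i(z_i)-2.306$. The total expected loss is below $0.9922+2.306<3.3$, while $\log28>3.33$. We finish by Markov's inequality as before.

Finally, suppose that agent $i$ has nonnegative costs $c_t$ and a budget $C_i>0$. Add the constraint $\sum_{t\in T_i}c_tx_t\le C_i$ to (LP). Then $\E\,c(S_i)\le C_i$ by Lemma~\ref{lem:round}(b). Every single element fits in the budget. So the agent's final set can be split into at most $1+2c(S_i)/C_i$ parts that fit, by merging parts until any two together exceed $C_i$. Keeping the best part loses at most $\E\log(1+2c(S_i)/C_i)\le\log3$.
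\end{proof}

\section{Conclusion}

We have shown that Nash Social Welfare with submodular valuations can be approximated within $2.7$ under arbitrary weights, capacities and a matroid constraint. The main question left open is whether the factor $e/(e-1)$ can be achieved, with or without constraints. We have neither proved nor refuted this. For arbitrary weights it would require a different benchmark, since the configuration LP has an integrality gap of at least $2^{\ln2}>e/(e-1)$ \cite{BFHLZ}, and (LP) is no stronger.

A second question is whether the factor in Theorem~\ref{thm:private} can be brought close to that of Theorem~\ref{thm:main}. Our rounding respects a capacity exactly, but it respects a general matroid $\cN_i$ only after part of the bundle has been thrown away.

\end{document}
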